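\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\et}{\chi_{\mathrm{top}}}
\newcommand{\dP}{\mathrm{dP}}
\newcommand{\SL}{\mathrm{SL}}
\numberwithin{equation}{section}

\begin{document}
\title[A short construction of complex structures on $S^6$]
{A short construction of Viaclovsky's two-parameter family of complex
structures on $S^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Viaclovsky's theorem that the
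six-sphere carries a two-parameter family of torus-fibered complex
structures with a single multiple fiber. The threefold is glued from two
cyclic quotients. The universal cover of the complement of the multiple
fiber contains $\SL_2(\CC)$ as a dense open set, and this reduces the
recognition of $S^6$ to one winding number. The proof uses no monodromy
matrices, specialization theorems or spectral sequences.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{int}

This paper gives a simpler proof of the main theorem of \cite{V}. There,
Viaclovsky applies Engel's version \cite{Engel} of the Alp\"oge--Claude
construction \cite{AC} to the elliptic surfaces
\begin{align}\label{we}
 y^2=x^3+tx+\mu t+1 .
\end{align}
For small $\mu$, the polynomial $4t^3+27(\mu t+1)^2$ has three simple roots
$p_i=p_i(\mu)$, which we label holomorphically. The surface has nodal fibers
over these roots and a fiber of type $III^*$ at infinity.

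The outcome is a threefold fibered in complex two-tori over $\PP^1$. Call a
fiber \emph{rank-one} if it comes from a ruled surface over an elliptic curve
by gluing two disjoint sections by a translation. Call it \emph{hexagonal} if
it comes from the del Pezzo surface $\dP_6$ by gluing opposite sides of the
hexagon of $(-1)$-curves. The exceptional fibers will be the following; the
monodromy is taken on the integral $H^1$ of a smooth fiber.
\begin{align}\label{table}
\begin{array}{c|c|c|c|c}
 \text{base point}&\text{reduced fiber}&\text{multiplicity}&\et&
 \text{monodromy order}\\\hline
 p_1,\ p_2&\text{rank-one}&1&0&\infty\\
 p_3&\text{hexagonal}&1&2&\infty\\
 \infty&\text{bielliptic}&4&0&4
\end{array}
\end{align}

\begin{theorem}[{Viaclovsky \cite[Theorem~1.1]{V}}]\label{main}
For every sufficiently small $\lambda_0\neq0$ there exist $\epsilon>0$,
$0<\epsilon'<|\lambda_0|$, and a proper holomorphic submersion
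\begin{align}\label{fam}
 \mathfrak X\longrightarrow
 \{|\mu|<\epsilon\}\times\{|\lambda-\lambda_0|<\epsilon'\}
\end{align}
with the following properties. Let $X=X_{\mu,\lambda}$ be any of its fibers.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The smooth manifold underlying $X$ is the standard $S^6$.
\item $X$ has a holomorphic map $f$ onto $\PP^1$ with connected fibers. Four
fibers are as in \eqref{table}, and the others are complex two-tori.
\item $K_X\simeq f^*\cO_{\PP^1}(-1)$. The complete system $|-K_X|$ is a pencil
defining $f$, and $f$ is the algebraic reduction of $X$.
\item $X$ is not biholomorphic to any threefold in the Alp\"oge--Claude family.
\item The family has two-dimensional image in the Kuranishi space of $X$, which
therefore has dimension at least two.
\end{enumerate}
\end{theorem}

The proof in \cite{V} attaches three Mumford fillings and a multiple fiber to a
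smooth torus fibration. It then finds four $4\times4$ monodromy matrices, the
cohomology of their exterior powers, the specialization lattices at all
exceptional fibers, and the differentials of the integral Leray spectral
sequence. The fillings and several of the integral specialization statements
are imported from \cite{Engel,Wang}.

We avoid all of these calculations. The complement of the multiple fiber is
built in one step, as the quotient of an explicit threefold $Y$ by an
automorphism $F$. Near infinity $F$ is the time-one map of a flow $F^\theta$,
and the logarithmic transformation can be written with this flow, without
choosing a period lattice. A dense open subset of $Y$ is $\SL_2(\CC)$. It
follows that $X$ is simply connected and that two classes generate $H_2(X)$.
We then write down two spheres in $Y$ which are null-homologous in $X$, and a
winding number shows that they generate $H_2(X)$. Since $\et(X)=2$, this
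identifies $X$.

Besides textbook material, we use three theorems, each stated where it is
applied: the uniqueness of the smooth homotopy six-sphere, the characterization
of bielliptic surfaces, and Kuranishi's theorem. No result of \cite{V,Engel,Wang}
is assumed, except for the description of the Alp\"oge--Claude family needed in
(iv). Sections~\ref{input} and~\ref{quot} construct the family and prove (ii).
Section~\ref{top} proves (i), and Section~\ref{geom} proves (iii)--(v).

\subsection{Statement of sources}
The theorem, the surfaces \eqref{we} with their section $P$, the base change at
infinity, and the tangent-line function of Lemma~\ref{lift} are from \cite{V}.
Section~\ref{geom} also follows \cite{V}, with small shortcuts. Dividing a
$\CC^*$-bundle by a contracting lift of a translation is Engel's idea
\cite{Engel}, and the twisted quotient at infinity is the logarithmic
transformation used in \cite{AC,Engel}. Our signs and normalizations differ
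from those of \cite{V}. We verify every assertion of Theorem~\ref{main} directly
for our family, and do not match the two families parameter by parameter.

\subsection{Other related work}
The closest construction to our $Y$ is in Viaclovsky's recent paper \cite{VK3},
which produces complex structures of algebraic dimension zero from a K3 surface.
It uses an infinite chain of conic bundles degenerating along a smooth curve,
and recognizes $S^6$ from $\pi_1$, $H_2$ and $\et$, as we do. There $H_2$ is the
cokernel of $1-G^*$ for a surface automorphism $G$, and its vanishing forces the
surface to be K3. Here the curve is nodal, and $H_2$ is killed by the multiple
fiber.

Chen \cite{Chen} uses cyclic covers, a quotient of $\SL_2(\CC)$ and small
resolutions to prove that the Alp\"oge--Claude threefolds are Oka. Lupercio,
Meersseman and Verjovsky recognize those threefolds as spheres by passing to
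the quotient by a circle action; see the account in \cite[Section~4]{KLLMV}. We
use the same circle, but only to sweep out null-homologous cycles. The spheres
of Section~\ref{two} are modeled on the classical variation map of an open book
\cite{Kauffman}. Further torus-fibered six-spheres appear in
\cite{LR,Vcomb,Vlog}.

\section{The elliptic surface and the lifted translation}\label{input}

Let $\mu$ range over a small disc about $0$. The spaces and maps that we
construct in this section and the next depend holomorphically on the
parameters, which we omit from the notation. Replacing $x$ by $x-\mu$ turns
\eqref{we} into
\begin{align}\label{cubic}
 y^2=x^3+a_2x^2+a_4x+a_3^2,\qquad
 (a_2,a_3,a_4)=\bigl(-3\mu,\ \sqrt{1-\mu^3},\ t+3\mu^2\bigr).
\end{align}
Let $S\to\CC$ be this family of projective cubics over the \emph{affine}
$t$-line. The discriminant has simple zeros, so $S$ is smooth and its singular
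fibers are irreducible nodal cubics $C_i$ over the points $p_i$. Let $O$ be the
zero section and let $P=(0,a_3)$. We write $nP$ for a multiple in the group law,
and $[Q]$ for the divisor of a section $Q$.

Near infinity put
\begin{align}\label{prime}
 t=r^{-4},\qquad x'=r^2x,\qquad y'=r^3y,\qquad a_j'=r^ja_j .
\end{align}
The primed quantities satisfy the same cubic equation, and
$(a_2',a_3',a_4')=(0,0,1)$ at $r=0$. They define a family $S'\to\Delta$ of smooth
cubics over a small $r$-disc, with sections again denoted by $O$ and $P$. We
take $\Delta$ so small that the constructions of this section are valid near its
closure. The deck transformation
\begin{align*}
 \rho(r,x',y')=(ir,-x',-iy')
\end{align*}
preserves $O$ and $P$. The quotient of $S'|_{r\ne0}$ by $\rho$ is the part of $S$
over a punctured neighborhood of infinity.

Let $\xi$ be the vertical vector field on $S$ dual to $dx/2y$. It is holomorphic
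and vanishes only at the nodes. Its flow $\varphi_\theta$, $\theta\in\CC$, acts
on the smooth fibers by translations. The corresponding field on $S'$ is
$\xi'=r\xi$, with flow $\varphi'_\theta$.

\begin{lemma}\label{trans}
Translation by $P$ is an automorphism of $S$ and of $S'$. Let $\tau$ be its
square, the translation by $2P$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The sections $O$, $P$, $2P$ are pairwise disjoint in $S$.
\item Locally on the $t$-line, $\tau=\varphi_{\zeta(t)}$ with $\zeta$ holomorphic.
\item Near $t=\infty$, the function $\zeta$ can be chosen single-valued with a
simple zero at $\infty$. On $S'$ we then have $\tau=\varphi'_{\zeta'(r)}$, where
$\zeta'=\zeta/r=O(r^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The flow is transitive on the smooth locus of each fiber, and $P$ avoids the
nodes. So locally $P=\varphi_{\zeta/2}(O)$ with $\zeta$ holomorphic, and
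$\varphi_{\zeta/2}$ extends translation by $P$ across the nodal fibers. This
proves the first assertion and (b).

The tangent at $P$ has slope $k=a_4/2a_3$ and meets the cubic again at
\begin{align}\label{2P}
 -2P=\bigl(k^2-a_2,\ a_3+k(k^2-a_2)\bigr).
\end{align}
On $S$ these coordinates are finite, so $O$ misses both $P$ and $2P$.
Translating $O$ and $P$ by $P$ shows that $P$ misses $2P$.

On $S'$ the slope has a pole of order three at $r=0$. By \eqref{2P}, the section
$2P$ meets $O$ there, and the local equation $x'/y'$ of $O$ vanishes to order
exactly three along $2P$. Hence $2P=\varphi'_{\zeta'}(O)$ for a unique holomorphic
$\zeta'$ with $\zeta'(0)=0$, and this zero has order three. Since $\rho$ preserves
$\xi$, $O$ and $2P$, uniqueness makes $\zeta=r\zeta'$ invariant under $\rho$. Thus
$\zeta$ is a function of $r^4=1/t$ with a simple zero.
\end{proof}

Let $M=\cO_S([O]-[P])$, and define $M'$ on $S'$ by the same formula. Local
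sections of these bundles are meromorphic functions, and their values give a
fiber coordinate $v$ away from $O\cup P$. Keeping $v$ fixed lifts $\rho$ to $M'$
and identifies $M'|_{r\neq0}$ with the pullback of $M$. Write $M^\times$ and $L$
for the complements of the zero sections in $M$ and $M'$, respectively.

\begin{lemma}\label{lift}
Let $g=a_4-2a_3(y-a_3)/x$. The formula
\begin{align*}
 A(p,v)=\bigl(\tau(p),\,v/g(p)\bigr)
\end{align*}
defines a linear automorphism of $M$ covering $\tau$. The primed formula defines
a linear automorphism $A'$ of $M'$, which is the identity over $r=0$.
\end{lemma}

\begin{proof}
The function $xg$ is an equation of the tangent at $P$. On a general fiber it has
divisor $2[P]+[-2P]-3[O]$, while $x$ has divisor $[P]+[-P]-2[O]$. Every fiber is
irreducible, and on none of them is $g$ identically zero or infinite. Therefore
\begin{align*}
 \operatorname{div}(g)=[-2P]-[-P]-[O]+[P]=\tau^*([O]-[P])-([O]-[P]),
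\end{align*}
which says that $A$ is holomorphic and invertible. The argument applies to $S'$
as well, since over $r=0$ we have $g'=1$. There $\tau$ is also the identity.
\end{proof}

Put $q=t-p_3$ and
\begin{align}\label{F}
 F=\lambda qA .
\end{align}
Since $g'=r^4g$, the same map on $M'$ is $F=\lambda(1-p_3r^4)A'$. It is an
automorphism of $M'$ which commutes with $\rho$ and is multiplication by $\lambda$
over $r=0$. Fix a branch of $\log\lambda$ near $\lambda_0$.

\begin{lemma}\label{flow}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Over each smooth fiber of $S$, the group $\CC^2$ acts holomorphically and
transitively on $M^\times$, commuting with $F$. The same holds for $L$ over each
fiber of $S'$.
\item There is a holomorphic one-parameter group $F^\theta$, $\theta\in\CC$, of
linear automorphisms of $M'$ which commutes with $\rho$, covers
$\varphi'_{\theta\zeta'}$, and satisfies $F^1=F$.
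\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=(y+a_3)/x$. The relative form $m\,dx/2y$ has simple poles along $P$ and
$O$, with residues $1$ and $-1$, and no other poles. A local frame $h$ of $M$ has
divisor $[P]-[O]$, so $m-\xi h/h$ has no polar divisor and is holomorphic. This
means that
\begin{align*}
 V=\xi+m\,v\partial_v
\end{align*}
is a holomorphic lift of $\xi$ to $M$, linear on the fibers. Likewise $V'=rV$ is a
holomorphic lift of $\xi'$ to $M'$. These fields are complete and commute with
$v\partial_v$. Together with $v\partial_v$ they generate the transitive actions
in (a).

The map $F\circ\exp(-\zeta V)$ is linear and covers the identity, so over each
compact fiber it is a constant scalar. Hence $F$ commutes with the action. On
$M'$ the same argument gives $F=\lambda c(r)\exp(\zeta'V')$, where $c$ is a unit
and $c(0)=1$. Both $F$ and $\zeta'V'=\zeta V$ are $\rho$-invariant, hence so is
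$c$. Choose $\log c(0)=0$ and set
\begin{equation*}
 F^\theta=e^{\theta(\log\lambda+\log c)}\exp(\theta\zeta'V').\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{sl2}
The restriction of $M^\times$ to $S\setminus O$ is biholomorphic to $\SL_2(\CC)$.
In particular it is homotopy equivalent to $S^3$.
\end{lemma}

\begin{proof}
Use $z=x^2+a_2x+a_4$ as a coordinate in place of $t$. Then $S\setminus O$ is the
quadric $xz=y^2-a_3^2$ in $\CC^3$. At each of its points we can factor
\begin{align*}
 \begin{pmatrix}x&y+a_3\\ y-a_3&z\end{pmatrix}
 =\begin{pmatrix}\alpha_1\\ \alpha_2\end{pmatrix}
  \begin{pmatrix}\beta_1&\beta_2\end{pmatrix},
 \qquad \alpha_1\beta_2-\alpha_2\beta_1=2a_3,
\end{align*}
uniquely up to $(\alpha,\beta)\mapsto(c^{-1}\alpha,c\beta)$. As $a_3$ is a nonzero
constant, this makes $\SL_2(\CC)$ a principal $\CC^*$-bundle over $S\setminus O$.
The function $\beta_1$ has weight one and vanishes simply, exactly over $P$. So
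the associated line bundle is $\cO(-[P])=M|_{S\setminus O}$.
\end{proof}

\section{The two quotients}\label{quot}

\subsection{The quotient over the affine line}

The map \eqref{F} vanishes over $C_3$. We enlarge $M^\times$ so that it becomes
invertible. For $k\in\ZZ$ let
\begin{align*}
 Y_k=\{(p,u_k,w_k):\ p\in S,\ u_k\in M_p,\ w_k\in M_p^{-1},\ u_kw_k=q(p)\}.
\end{align*}
Glue $\{w_k\ne0\}\subset Y_k$ to $\{u_{k+1}\neq0\}\subset Y_{k+1}$ by
$u_{k+1}=w_k^{-1}$, $w_{k+1}=qw_k$, and call the union $\overline Y$. Locally over
$S$, it is the pullback by $q$ of the toric surface with rays $(k,1)$, $k\in\ZZ$,
which covers the Tate curve. In particular it is Hausdorff.

We identify $M^\times$ with $\{u_0\ne0\}\subset Y_0$. Over $q\ne0$ this is all of
$\overline Y$, and $u_k=q^{-k}u_0$. The fiber $q=0$ is an infinite chain of
$\PP^1$-bundles over $C_3$,
\begin{align*}
 \overline D_k=\{w_k=0\}\cup\{u_{k-1}=0\}\simeq\PP(M\oplus\cO)|_{C_3}.
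\end{align*}
The automorphism $\lambda A$ of $M$ also acts on $M^{-1}$, and so gives an
isomorphism $Y_k\to Y_{k+1}$. Over $q\neq0$ each of these maps is $F$. Thus $F$
extends to an automorphism of $\overline Y$ which shifts the chain by one step.

By the Morse lemma with parameters, $q=z_1z_2$ in coordinates at the node of $C_3$
which depend holomorphically on $\mu$. So $Y_k$ has exactly one singular point,
the ordinary double point $uw=z_1z_2$, where we drop the index $k$. In $Y_0$ take
the small resolution given by the closure of the graph of
$b=u/z_1=z_2/w\in\PP^1$. It has two charts, with coordinates $(b,z_1,w)$ and
$(b^{-1},u,z_2)$, in which
\begin{align}\label{res}
 q=b\,z_1w,\qquad q=b^{-1}u\,z_2 .
\end{align}
Transport this resolution to the other double points by the powers of $F$. We
obtain a smooth threefold $Y$ with an automorphism $F$ and a projection
$\pi:Y\to S$ satisfying $\pi F=\tau\pi$.

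Of the four planes that make up $q=0$ at a double point, the resolution blows up
the origin in
\begin{align}\label{planes}
 \{u=z_1=0\}\quad\text{and}\quad\{w=z_2=0\},
\end{align}
and leaves the other two unchanged. The preimage $D_k\subset Y$ of $\overline D_k$
is therefore an irreducible divisor.

\begin{lemma}\label{height}
Let $F$ be a homeomorphism of a locally compact Hausdorff space $Z$, and let
$Z^*\subset Z$ be open, dense and invariant. Suppose that $h:Z^*\to\RR$ is bounded
on exactly those subsets of $Z^*$ which are relatively compact in $Z$, and that
$h\circ F-h$ lies between two positive constants. Then $\ZZ=\langle F\rangle$
acts freely and properly discontinuously, with compact quotient.
\end{lemma}

\begin{proof}
Let $U$ be open and relatively compact. If $F^nU\cap U$ is nonempty, it meets
$Z^*$, and the bound for $h$ on $U\cap Z^*$ bounds $|n|$. So the action is properly
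discontinuous, and it is free because $\ZZ$ is torsion-free. If $h\circ F-h\le C$,
every orbit in $Z^*$ meets $\{0\le h\le C\}$. The closure of this set is compact
and has dense image in the Hausdorff quotient, so it surjects.
\end{proof}

\begin{proposition}\label{proper}
For small $\lambda\ne0$, the map $F$ generates free, properly discontinuous
actions on $Y$ and on $L$. The quotients are proper over $\CC$ and over $\Delta$,
respectively.
\end{proposition}

\begin{proof}
Fix Hermitian metrics on $M$ and $M'$. Choose a closed disc $K\subset\CC$ whose
interior contains $\{|q|\le1/2\}$ and every $t$ not of the form $r^{-4}$ with
$r\in\Delta$. For $|\lambda|$ small, uniformly in $\mu$, the maps $\lambda A$ and
$F$ have norm at most $1/2$ over $K$, and $F$ has norm at most $1/2$ on $M'$.

The assertions are local on the base. Over a compact subset of $\Delta$ or of
$K\setminus\{p_3\}$, apply Lemma~\ref{height} with $h=-\log\|\cdot\|$. Over
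$\{|q|\le1/2\}$, take $Z^*=\{q\ne0\}$ and
\begin{align*}
 h=\frac{\log\|u_0\|}{\log|q|}
  =k+\frac{\log\|u_k\|}{\log|q|}
  =k+1-\frac{\log\|w_k\|}{\log|q|}.
\end{align*}
Since $\log|q|\le-\log2$, upper bounds for $\|u_k\|$ and $\|w_k\|$ bound $h$ on both
sides. Conversely, $k\le h\le k+1$ means $\|u_k\|,\|w_k\|\le1$, which defines a
relatively compact set. Finally,
$h\circ F-h=1+\log\|\lambda A\|/\log|q|$ is bounded and at least $1$. So
Lemma~\ref{height} applies again.
\end{proof}

Set $X^\circ=Y/\langle F\rangle$.

\subsection{The quotient at infinity}

On $L$ put $\sigma=F^{1/4}\rho$. Then $\sigma^4=F$, so $\sigma$ also generates a
free, properly discontinuous action. The manifold $N=L/\langle\sigma\rangle$ is
proper over the disc with coordinate $r^4=1/t$. Its central fiber is $4B$, where
$B=L|_{r=0}/\langle\sigma\rangle$ is a smooth connected surface.

For $r\ne0$ define
\begin{align}\label{glue}
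 \Theta(z)=F^{\log r/2\pi i}(z).
\end{align}
A change of $\log r$ changes this by an integral power of $F$, so $\Theta$ is an
automorphism of $L|_{r\neq0}/\langle F\rangle$. Replacing $r$ by $ir$ adds $1/4$ to
the exponent, and therefore $\Theta\rho=\sigma\Theta$. Hence $\Theta$ identifies
$L|_{r\neq0}/\langle F,\rho\rangle$, the part of $X^\circ$ near infinity, with
$N\setminus B$. Gluing by $\Theta$ gives a compact complex threefold with a
holomorphic map
\begin{align*}
 f:X=X^\circ\cup N\longrightarrow\PP^1,\qquad X\setminus B=X^\circ .
\end{align*}

Now let $(\mu,\lambda)$ vary near $(0,\lambda_0)$. All the charts above are
submersive over the parameters, and the maps $F$, $\sigma$, $\Theta$ are holomorphic
in them. The proof of Proposition~\ref{proper} is unchanged if a compact set of
parameters is included in the base. This gives the proper holomorphic submersion
\eqref{fam}.

\subsection{The fibers}

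\begin{proposition}\label{fibers}
The map $f$ satisfies Theorem~\ref{main}\textup{(ii)}, and $\et(X)=2$. For $i=1,2$,
the singular locus of $f^{-1}(p_i)$ is the elliptic curve
$E_i=\CC^*/\langle\lambda c_i\rangle$, where $c_i\ne0$ depends only on $\mu$.
\end{proposition}

\begin{proof}
For $t\ne p_1,p_2,p_3,\infty$, the fiber is a compact surface on which $\CC^2$ acts
transitively, by Lemma~\ref{flow}. Hence it is a torus.

Normalize $C_i$ by $\PP^1$, with $0$ and $\infty$ over the node. By
Lemma~\ref{trans}(b), $\tau$ fixes both points. The pullback of $M$ has degree zero
and is trivial. For $i=1,2$, the fiber $M^\times|_{C_i}/\langle F\rangle$ is thus
reduced, with normalization
\begin{align*}
 (\PP^1\times\CC^*)\big/\bigl\langle(z,u)\mapsto(\gamma_iz,\lambda c_iu)\bigr\rangle .
\end{align*}
Here $\gamma_i\in\CC^*$, and $c_i$ is the scalar by which $qA$ acts on the line over
the node, so $|\lambda c_i|\le1/2$. This surface is ruled over $E_i$. Its sections
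$z=0$ and $z=\infty$ are glued by a linear map in $u$, that is, by a translation of
$E_i$. The fiber is rank-one and has $\et=0$.

The fiber over $p_3$ is the image of $D_0$. It is reduced, by the equations $q=uw$
and \eqref{res}. The normalization of $\overline D_0$ is $\PP^1\times\PP^1$. It
contains a square of curves, formed by the two rulings over the node and the zero
and infinity sections. The corners of the square lie over the double points. The
planes \eqref{planes} belong to different sections and to different branches of
$C_3$, and $\tau$ preserves each branch. So the resolution blows up two opposite
corners, which turns $\PP^1\times\PP^1$ into $\dP_6$ and the square into its
hexagon. In $X$ the two rulings are glued over the node. The map $F$ glues the two
sections, and also the two exceptional curves. These are the three pairs of opposite
sides. The fiber is the disjoint union of $(\CC^*)^2$, three copies of $\CC^*$, and
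the origins of the two charts \eqref{res}. Thus it has $\et=2$.

For general $t$, the group $H_1(M^\times|_{S_t})$ is a monodromy-invariant subgroup
of $H_1(f^{-1}(t))$, and it surjects onto $H_1(S_t)$. On this quotient a loop about
$p_i$ acts as a Dehn twist. So the monodromy at each $p_i$ has infinite order.

Finally, $L|_{r=0}/\langle F\rangle$ is a torus by Lemma~\ref{flow}, and $B$ is its
quotient by the free action of $\langle\sigma\rangle/\langle F\rangle=\ZZ/4$. The
generator fixes the field $v\partial_v$ and multiplies $V'=rV$ by $-i$. Hence the
monodromy at infinity has order four, $\et(B)=0$, $b_1(B)=2$, and $K_B^{\otimes4}$
is trivial. A compact surface with torsion canonical bundle and $b_1=2$ is
bielliptic \cite[Chapter~VI, Theorem~1.1]{BHPV}. Only the fiber over $p_3$
contributes to $\et(X)$, which is therefore $2$.
\end{proof}

\section{Identification with \texorpdfstring{$S^6$}{S6}}\label{top}

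Homology has integer coefficients. Let $j:Y\to X$ be the covering $Y\to X^\circ$
followed by the inclusion.

\subsection{The fundamental group}

\begin{proposition}\label{pi}
The threefold $X$ is simply connected, and $j_*:H_2(Y)\to H_2(X)$ is surjective.
\end{proposition}

\begin{proof}
By Lemma~\ref{sl2},
\begin{align}\label{open}
 Y\setminus W\simeq\SL_2(\CC),\qquad
 W=\pi^{-1}(O)\cup\bigcup_{k\ne0}D_k .
\end{align}
Loops can be moved off a divisor, so $Y$ is simply connected. Thus
$\pi_1(X^\circ)=\langle F\rangle=\ZZ$.

A local section $z(r)$ of $L\to\Delta$ at $r=0$ gives a disc in $N$ transverse to
$B$. By \eqref{glue}, its boundary lifts to $Y$ as the path
$F^{-\log r/2\pi i}z(r)$, with $r$ going once around $0$. The endpoints of this path
differ by $F^{-1}$. So the meridian of $B$ generates $\pi_1(X^\circ)$. This group
surjects onto $\pi_1(X)$, in which the meridian is trivial. Hence $\pi_1(X)=1$.

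The same disc generates $H_2(X,X^\circ)\simeq H_0(B)=\ZZ$. The boundary map
$H_2(X,X^\circ)\to H_1(X^\circ)$ is therefore injective, and $H_2(X^\circ)\to H_2(X)$
is surjective. The exact sequence of chain complexes
\begin{align*}
 0\longrightarrow C_*(Y)\xrightarrow{\,F_*-1\,}C_*(Y)\longrightarrow
 C_*(X^\circ)\longrightarrow0
\end{align*}
and $H_1(Y)=0$ show that $H_2(Y)\to H_2(X^\circ)$ is surjective too.
\end{proof}

\subsection{Reduction to two generators}

Scalar multiplication on $M$ induces a circle action on $Y$ and on $L$. It commutes
with $F$, $\sigma$ and $\Theta$, so it acts on $X$. Every loop $\gamma$ in $X$ bounds a
disc, and sweeping out that disc gives the following fact:
\begin{align}\label{sweep}
 \text{the torus $S^1\cdot\gamma$ swept out by a loop $\gamma$ is zero in $H_2(X)$.}
\end{align}
Let $\ell_k\simeq\PP^1$ be the fiber of $D_k$ over a smooth point of $C_3$, and put
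\begin{align*}
 H=H_2(Y)/\langle\,[\ell_k]:k\in\ZZ\,\rangle .
\end{align*}

\begin{lemma}\label{gen}
The map $j_*$ induces a surjection $H\to H_2(X)$, and $H$ can be generated by two
elements.
\end{lemma}

\begin{proof}
The strict transforms of the curves $\{u_k=w_k=0\}\simeq C_3$ are connected and
pointwise fixed by the circle. They are permuted transitively by the powers of $F$,
so they have a common image $\Gamma\subset X$. The sphere $j(\ell_k)$ is swept out by
an arc with both ends on $\Gamma$. Close this arc to a loop by a path in $\Gamma$. The
added path sweeps out only itself, so \eqref{sweep} gives $j_*[\ell_k]=0$. With
Proposition~\ref{pi}, this proves the first assertion.

By duality, $H_2(Y,Y\setminus W)\simeq H^4_c(W)$ is free on the irreducible components
of $W$, which are $\pi^{-1}(O)$ and the $D_k$ with $k\ne0$. Since
$H_2(Y\setminus W)=0$ by \eqref{open}, a class $\alpha\in H_2(Y)$ is determined by its
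intersection numbers with these components. Only finitely many of them are nonzero.

We have $\ell_k\cdot D_{k\pm1}=1$, and $\ell_k\cdot D_n=0$ for $|n-k|\ge2$. If $k\ge2$
is the largest index with $\alpha\cdot D_k\ne0$, subtract a multiple of $[\ell_{k-1}]$
to make this number zero, and repeat. Then treat the smallest such index $k\le-1$ in
the same way, using $[\ell_{k+1}]$. Thus every element of $H$ is represented by a
class with $\alpha\cdot D_k=0$ for all $k\ne0,1$. These classes form a group which
embeds in $\ZZ^2$ by $\alpha\mapsto(\alpha\cdot\pi^{-1}(O),\alpha\cdot D_1)$.
\end{proof}

\subsection{Two spheres}\label{two}

Since $F^\theta$ commutes with $\rho$, it acts on the part of $Y$ where $|t|$ is
large, and there it covers $\varphi_{\theta\zeta}$. Fix a large $R$. For
$Q\in\{O,P\}$, choose a continuous lift $e:\{|t|\le R\}\to M^\times\subset Y$ of the
section $Q$. Let $\Sigma_Q$ be the singular two-sphere in $Y$ made of the discs $e$ and
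$F\circ e$ and the cylinder
\begin{align*}
 (\theta,t)\longmapsto F^\theta e(t),\qquad 0\le\theta\le1,\quad |t|=R,
\end{align*}
which joins their boundaries.

\begin{lemma}\label{null}
We have $j_*[\Sigma_O]=j_*[\Sigma_P]=0$.
\end{lemma}

\begin{proof}
In $X$ the two discs coincide with opposite orientations, and the cylinder closes up
to a torus in $N$. Let $L_Q$ be the restriction of $L$ to the section $Q$ of $S'$, and
let $\tilde e(r)\in L_Q$ be the point over $r$ corresponding to $e(r^{-4})$. By
\eqref{glue}, the torus is
\begin{align}\label{torus}
 (\theta,t)\longmapsto F^{\theta+\log r/2\pi i}\,\tilde e(r),\qquad
 \theta\in\RR/\ZZ,\quad t=r^{-4},\quad |t|=R .
\end{align}
Consider
\begin{align*}
 T=(\CC\times L_Q)\big/\bigl\langle(\theta,z)\mapsto(\theta+\tfrac14,\rho z)\bigr\rangle .
\end{align*}
Since $\sigma=F^{1/4}\rho$, the formula $(\theta,z)\mapsto F^\theta z$ defines a
circle-equivariant map $T\to N$. The torus \eqref{torus} factors through it. Indeed,
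$\tilde e(ir)=\rho\,\tilde e(r)$, so the point $(\theta+\log r/2\pi i,\tilde e(r))$ of
$T$ depends only on $t$ and on $\theta$ modulo $\ZZ$.

Now $T$ is a principal $\CC^*$-bundle over $(\CC\times\Delta)/\ZZ$, which is homotopy
equivalent to a circle. The bundle is therefore topologically trivial, and $H_2(T)$ is
generated by the torus swept out by a loop. By \eqref{sweep}, the map
$H_2(T)\to H_2(X)$ is zero.
\end{proof}

The sections $O$ and $P$ are properly embedded in $S$, and $\pi$ contracts each
$\ell_k$. So there is a homomorphism
\begin{align*}
 I:H\longrightarrow\ZZ^2,\qquad
 I(\alpha)=(\pi_*\alpha\cdot O,\ \pi_*\alpha\cdot P).
\end{align*}

\begin{lemma}\label{wind}
We have $I(\Sigma_O)=(\pm1,0)$ and $I(\Sigma_P)=(n,\pm1)$ for some integer $n$.
\end{lemma}

\begin{proof}
The cycle $\pi(\Sigma_O)$ consists of the discs $|t|\le R$ in $O$ and in $2P$, and the
cylinder $\varphi_{\theta\zeta(t)}(O(t))$. The map
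$(r,\eta')\mapsto\varphi'_{\eta'}(O(r))$ parametrizes a neighborhood of $O(0)$ in $S'$
which misses $P$. Since $\zeta'(0)=0$, the cylinder lies in the image of this
neighborhood when $R$ is large. Near the cylinder we may therefore use the coordinates
$(t,\eta)\mapsto\varphi_\eta(O(t))$, in which $O=\{\eta=0\}$ and the cylinder is
$\eta=\theta\zeta(t)$. In particular the cylinder misses $P$. So do the two discs, by
Lemma~\ref{trans}(a), and $\pi_*[\Sigma_O]\cdot P=0$.

To intersect with $O$, move the cycle by $\varphi_\delta$ for a small constant
$\delta\ne0$. The first disc now misses $O$ because $\xi$ has no zero on $O$. The second
still misses $O$, by Lemma~\ref{trans}(a). The cylinder becomes
$\eta=\delta+\theta\zeta(t)$. Up to sign, its intersection number with $\{\eta=0\}$ is
the difference of the winding numbers of $\delta+\zeta(t)$ and of the constant $\delta$
along $|t|=R$. This is $\pm1$, because $\zeta$ has a simple zero at infinity.

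Translation by $P$ carries $\pi(\Sigma_O)$ to $\pi(\Sigma_P)$ and $O$ to $P$. Hence
$\pi_*[\Sigma_P]\cdot P=\pm1$.
\end{proof}

\begin{theorem}\label{sphere}
The threefold $X$ is diffeomorphic to $S^6$.
\end{theorem}

\begin{proof}
By Lemma~\ref{wind}, $I$ sends $\Sigma_O$ and $\Sigma_P$ to a basis of $\ZZ^2$. A
surjection onto $\ZZ^2$ from an abelian group with two generators is an isomorphism. So
by Lemma~\ref{gen} these two classes generate $H$, and their images generate $H_2(X)$.
Lemma~\ref{null} now gives $H_2(X)=0$.

Since also $H_1(X)=0$, Poincar\'e duality and universal coefficients give
$H_4(X)=H_5(X)=0$ and show that $H_3(X)$ is free. Its rank is $2-\et(X)=0$. Thus $X$ is
a simply connected homology sphere, and hence a homotopy sphere. Every smooth homotopy
six-sphere is diffeomorphic to $S^6$, by the $h$-cobordism theorem \cite{Smale} and
the vanishing of the Kervaire--Milnor group in dimension six \cite{KM}.
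\end{proof}

\section{The canonical bundle and the parameters}\label{geom}

\subsection{The anticanonical pencil}

\begin{proposition}\label{can}
The threefold $X$ satisfies Theorem~\ref{main}\textup{(iii)}.
\end{proposition}

\begin{proof}
The residue form $\omega=dt\wedge dx/2y$ is holomorphic and nowhere zero on $S$, and
fiberwise translations preserve it. If $u$ is a local linear fiber coordinate on $M$,
the form $\Omega=\omega\wedge du/u$ on $M^\times$ does not depend on the choice of $u$.
It is therefore preserved by every linear isomorphism covering a fiberwise translation.

On $Y_k$, the form $\Omega$ is up to sign the residue of
$\omega\wedge du_k\wedge dw_k/(u_kw_k-q)$. So it has no zeros or poles on the smooth
locus of $\overline Y$. It has none on $Y$ either, since the resolution adds no divisor.
Thus $\Omega$ descends to a nowhere zero form on $X^\circ$. On $L$, \eqref{prime} gives
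\begin{align*}
 \Omega=-4r^{-4}\,dr\wedge\frac{dx'}{2y'}\wedge\frac{du}{u},
\end{align*}
and this form is preserved by $\sigma$ and $\Theta$. Hence $\Omega$ is a meromorphic form
on $X$ with divisor $-4B=-f^*(\infty)$, and $K_X\simeq f^*\cO_{\PP^1}(-1)$. The fibers
are connected, so $f_*\cO_X=\cO_{\PP^1}$ and $H^0(X,-K_X)=f^*H^0(\PP^1,\cO(1))$.

Suppose that a prime divisor of $X$ dominated $\PP^1$. It would cut a nonzero effective
divisor on a general fiber, with trivial cohomology class because $H^2(X,\ZZ)=0$. This is
impossible on a torus, which is K\"ahler. So every meromorphic function on $X$ is a
section of $f^*\cO(E)$ for some divisor $E$ on $\PP^1$, and is a rational function of
$f$.
\end{proof}

\begin{corollary}\label{new}
The threefold $X$ satisfies Theorem~\ref{main}\textup{(iv)}.
\end{corollary}

\begin{proof}
By construction, each Alp\"oge--Claude threefold has a holomorphic map onto $\PP^1$ with
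connected fibers, one of multiplicity three \cite{AC}; see also
\cite[Section~3]{Engel}. On $X$, such a map would be a rational function of $f$ by
Proposition~\ref{can}, of degree one because its fibers are connected. But $f$ has no
fiber of multiplicity three.
\end{proof}

\subsection{Independence of the two parameters}

\begin{proposition}\label{moduli}
The family \eqref{fam} satisfies Theorem~\ref{main}\textup{(v)}.
\end{proposition}

\begin{proof}
We first show that each biholomorphism class occurs for at most countably many
$(\mu,\lambda)$. By Proposition~\ref{can}, a biholomorphism between two members respects
the fibrations. By \eqref{table}, the induced automorphism of $\PP^1$ fixes $\infty$,
matches the points $p_3$, and matches the pairs $\{p_1,p_2\}$. So the class of $X$
determines the ratio $(p_1-p_3)/(p_2-p_3)$ up to inversion, and also the unordered pair
of curves $E_1,E_2$.

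The roots of $t^3+\alpha t^2+\beta t+\gamma$ form an equilateral triangle exactly when
$\alpha^2=3\beta$. In our case $\alpha=27\mu^2/4$ and $\beta=27\mu/2$, so this holds at
$\mu=0$ and fails for small $\mu\ne0$. The ratio is thus a nonconstant holomorphic
function of $\mu$, and only countably many $\mu$ can occur in one class. For each of them,
$\CC^*/\langle\lambda c_1(\mu)\rangle$ is isomorphic to a given elliptic curve for only
countably many $\lambda$. This proves the claim.

By Kuranishi's theorem \cite{Kuranishi}, near any parameter value the family is pulled
back from the Kuranishi family of that member by a holomorphic map $\kappa$. The fibers
of $\kappa$ are countable analytic sets, hence discrete. So $\kappa$ is finite near the
given point, and its image is an analytic germ of dimension two.
\end{proof}

Theorem~\ref{main} now follows from Theorem~\ref{sphere},
Propositions~\ref{fibers}, \ref{can} and~\ref{moduli}, and Corollary~\ref{new}.

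\end{document}
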